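\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Hg}{\mathcal{H}_g}
\newcommand{\Hgb}{\overline{\mathcal{H}}_g}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{mainthm}{Theorem}

\title{Weierstrass Equations, Hyperelliptic Loci, and a Kappa Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Bene's formula
$\int_{\Hgb^1}\kappa_1\psi^{2g-2}=(2g-1)^2/\bigl(2^{2g}(2g+1)!\bigr)$
on the locus of hyperelliptic curves marked at a Weierstrass point.

The integral is moved to a projective space of Weierstrass equations, where $\psi$ becomes the hyperplane class. The numerator is then read off from the differential $dx/y$, and the denominator is the product of the weights of the coefficients of the equation. Beyond the equation itself, the argument needs only stable reduction.
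\end{abstract}

\section{Introduction}

The hyperelliptic locus is one of the few subvarieties of the moduli space of curves on which tautological integrals can be found in closed form in every genus. The usual way to find them is to regard a stable hyperelliptic curve as a double cover of a stable rational curve and to compute on $\Mb_{0,2g+2}$, as Faber and Pandharipande do in \cite{fp}.

Bene \cite{bene} took a combinatorial route to the integral of $\kappa_1\psi^{2g-2}$ over the closure $\Hgb^1\subset\Mb_{g,1}$ of the locus of hyperelliptic Weierstrass points. He expressed $\kappa_1$ through a Witten cycle and the boundary, intersected this cycle with the hyperelliptic locus in the fatgraph complex, and counted trees. Bertin and Romagny \cite[\S10]{br} gave an algebraic proof, which also treats the higher $\kappa$ classes. They mark all the Weierstrass points, follow $\kappa$ and $\psi$ through the forgetting morphisms, and descend to genus zero by a Riemann--Hurwitz relation on the compactified Hurwitz stack. In both proofs the answer is assembled from several terms, whose sum turns out to have a perfect square for its numerator.

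\subsection{Results and Methods}

The purpose of this paper is to give a direct proof of Bene's result.

\begin{mainthm}
For $g\geq1$,
\[
\int_{\Hgb^1}\kappa_1\psi^{2g-2}=\frac{(2g-1)^2}{2^{2g}(2g+1)!}.
\]
\end{mainthm}

We work with the equation
\[
y^2=x^{2g+1}+a_2x^{2g-1}+a_3x^{2g-2}+\dots+a_{2g+1},
\]
in which $x$, $y$ and $a_k$ have weights $2$, $2g+1$ and $2k$. The denominator of the theorem is the product $4\cdot6\cdots(4g+2)$ of the weights of the coefficients. The numerator comes from $dx/y$, which has weight $-(2g-1)$ and vanishes only at the marked point. This gives $\kappa_1=(2g-1)^2\psi$ wherever the equation defines a stable curve. The remaining equations have codimension at least two, and they contribute nothing because stable reduction leaves the cotangent line at the marked point unchanged.

Each of these three observations takes one short lemma. The proof uses no cell decomposition, no admissible covers, no list of boundary divisors, and no previously known intersection number on a moduli space.

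\subsection{Comments}

The ingredients have precedents. Fedorchuk \cite[Main Theorem 1]{fed} contracts a moduli stack of stable hyperelliptic covers onto the weighted projective stack of the coefficients $a_k$. In genus zero, Kapranov \cite{kap} realizes $\psi$ as the pullback of a hyperplane class. Lemma~\ref{lem:psi} is the small part of this picture that we need, and we prove it directly. Computing tautological classes from the divisor of a differential is standard on strata of differentials; see \cite[\S3.4]{ekz} and \cite[\S2]{chen}. The ratio of $\kappa_1$ to $\psi$ found in Lemma~\ref{lem:kappa} can also be extracted from the one-parameter families of hyperelliptic tails in \cite[Proposition 4.27]{fs} and \cite{afs}. What we add is the observation that these ideas together give Bene's integral with almost no calculation. None of the results just cited is used in the proof.

\section{The Moduli Space of Curves}

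We work over $\C$, with rational Chow groups, and fix $g\geq1$.

\subsection{Tautological Classes}

Let $\pi$ be a family of stable one-pointed curves of genus $g$, with relative dualizing sheaf $\omega$ and section $\sigma$. We write $\sigma$ also for the image of the section. As in \cite{bene},
\[
\psi=c_1(\sigma^*\omega),\qquad \kappa_1=\pi_*\bigl(c_1(\omega(\sigma))^2\bigr).
\]
The locus $\Hg^1$ consists of the smooth curves which are double covers of $\CP^1$ ramified at the marked point. Integrals over its closure are taken in the orbifold sense. Thus if $m\colon B\to\Hgb^1$ is a generically finite surjection from a projective variety, then $\int_Bm^*\alpha=\deg(m)\int_{\Hgb^1}\alpha$. Here $\deg(m)$ counts the pairs formed by a point $b\in B$ and an isomorphism from the pointed curve $m(b)$ to a fixed general member of $\Hg^1$.

\subsection{Stable Reduction}

We use the stable reduction theorem in two standard forms; see \cite[Chapters X and XII]{acg} and \cite[\S3.C]{hm}.

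\begin{itemize}
\item[(A)] Let a family of stable pointed curves be given over a dense open subset $U$ of a projective variety $P$. Then there are a smooth projective variety $B$ and a generically finite surjection $q\colon B\to P$ such that the family pulled back to $q^{-1}(U)$ extends to a stable family over $B$.

\item[(B)] Let $\X\to\Delta$ be a flat projective family of curves over the germ of a smooth algebraic curve, with smooth general fiber of genus $g$, reduced central fiber $X_0$, and a section in the smooth locus. After a finite base change, there are a family of nodal curves $\Y\to\Delta$ and a proper morphism $\nu\colon\Y\to\X$ with connected fibers which is an isomorphism outside the singular points of $X_0$. The stable model is unique. It is obtained from $\Y$ by successively contracting smooth rational components of the central fiber with fewer than three special points.
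\end{itemize}

For (A), one takes a finite surjection $Z\to\Mb_{g,1}$ from a projective scheme, compactifies over $P\times Z$ a component of $U\times_{\Mb_{g,1}}Z$ dominating $U$, and resolves singularities. For (B), one makes the central fiber a normal crossing divisor by blowing up over the singular points of $X_0$, then changes the base and normalizes. The fibers of $\nu$ are connected because $\X$ is normal.

\section{The Hyperelliptic Locus $\Hg^1$}

\subsection{Weierstrass Equations}

To parametrize the equations by an ordinary projective space, we put $a_k=u_k^{2k}$. For a nonzero vector $u=(u_2,\dots,u_{2g+1})\in\C^{2g}$, let
\[
f_u(x)=x^{2g+1}+\sum_{k=2}^{2g+1}u_k^{2k}x^{2g+1-k}.
\]
The roots of $f_u$ sum to zero and are not all zero, so \emph{$f_u$ has at least two distinct roots}.

Let $X_u$ be the curve $y^2=f_u(x)$, completed by the chart
\begin{equation}\label{eq:chart}
w^2=z\Bigl(1+\sum_k u_k^{2k}z^k\Bigr),\qquad z=\frac1x,\quad w=\frac{y}{x^{g+1}}.
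\end{equation}
It is an integral curve of arithmetic genus $g$. We mark it at its one point at infinity, $z=w=0$, which is a smooth point with local parameter $w$. Taking the quotient by the free $\C^*$-action
\begin{equation}\label{eq:action}
c\cdot(u,x,y)=(cu,\,c^2x,\,c^{2g+1}y)
\end{equation}
gives a flat projective family $\pi\colon\X\to P=\CP^{2g-1}$, with a section $\sigma$ at infinity. Let $h$ be the hyperplane class of $P$.

Let $P^\circ\subset U\subset P$ be the open sets on which $f_u$ has no double root and no triple root, respectively. The fibers over $P^\circ$ are smooth. Those over $U$ are irreducible and at worst nodal, hence stable. A polynomial with a triple root has the form $(x-e)^3r(x)$, with $r$ monic of degree $2g-2$, and $e$ is determined by $r$ when the roots sum to zero. Such polynomials depend on $2g-2$ parameters rather than $2g$. Since $u\mapsto f_u$ is finite,
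\begin{equation}\label{eq:codim}
P\setminus U\ \text{ has codimension at least two in } P.
\end{equation}

\begin{lemma}\label{lem:degree}
The moduli map $P^\circ\to\Hg^1$ is surjective of degree $N=2^{2g}(2g+1)!$.
\end{lemma}

\begin{proof}
Given a member of $\Hg^1$, place the marked point over $x=\infty$ and translate $x$ so that the other branch points sum to zero. This puts it in the form $y^2=x^{2g+1}+\sum_{k\geq2}a_kx^{2g+1-k}$, which proves surjectivity.

The functions with at most a double pole at infinity and no other pole are spanned by $1$ and $x$. Hence a pointed isomorphism between two curves in this form acts by $x\mapsto\alpha x+\beta$. It preserves the branch points, so $\beta=0$, and $y\mapsto\gamma y$ with $\gamma^2=\alpha^{2g+1}$. It is therefore $(x,y)\mapsto(c^2x,c^{2g+1}y)$ for the unique scalar $c=\gamma/\alpha^g$.

By \eqref{eq:action}, the pairs formed by a point $[u]\in P^\circ$ and an isomorphism from $X_u$ to the given curve thus correspond to the vectors $v=cu$ with $v_k^{2k}=a_k$ for all $k$. For a general curve no $a_k$ vanishes, and there are $\prod_{k=2}^{2g+1}2k=N$ such vectors.
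\end{proof}

\subsection{Two Differentials}

\begin{lemma}\label{lem:kappa}
For the family $\X$ we have $\sigma^*\omega\cong\Oh(1)$ on $P$, and $\kappa_1=(2g-1)^2h$ on $U$.
\end{lemma}

\begin{proof}
The relative differential $dw$ generates $\omega$ along $\sigma$ and has weight $-1$ under \eqref{eq:action}. So the forms $u_k\,dw$ are invariant, and $u_k\mapsto u_k\,dw$ defines an isomorphism $\Oh(1)\cong\sigma^*\omega$.

The differential $dx/y$ has weight $-(2g-1)$, so in the same way it defines a map $\pi^*\Oh(2g-1)\to\omega$. By adjunction it generates $\omega$ on the affine chart, singular points included. Near $\sigma$, equation \eqref{eq:chart} shows that $z$ is a unit times $w^2$, so $dx/y=-z^{g-1}dz/w$ is a unit times $w^{2g-2}dw$. Hence $c_1(\omega)=(2g-2)\sigma+(2g-1)\pi^*h$, that is,
\[
K:=c_1(\omega(\sigma))=(2g-1)(\sigma+\pi^*h).
\]
Now $K\cdot\sigma=0$, because the residue trivializes $\omega(\sigma)$ along $\sigma$, and $K$ has degree $2g-1$ on the fibers. Over $U$ we conclude that
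\[
\kappa_1=\pi_*(K^2)=(2g-1)\,\pi_*(K\cdot\pi^*h)=(2g-1)^2h.\qedhere
\]
\end{proof}

\subsection{The Point at Infinity}

\begin{lemma}\label{lem:psi}
Let $\Delta\to P$ be a map from the germ of a smooth algebraic curve which sends the punctured germ into $P^\circ$. After a finite base change, the pullback of $\X$ to $\Delta$ agrees with its stable model in a neighborhood of the marked section.
\end{lemma}

\begin{proof}
Let $X_u$ be the central fiber, and take $\nu\colon\Y\to\X_\Delta$ as in (B). This is an isomorphism near the section. The section meets the central fiber of $\Y$ at a smooth point of the strict transform $D$ of $X_u$. Contracting other components changes nothing near this point, so it suffices to show that $D$ is never contracted. This is clear if $D$ has positive geometric genus.

If $D$ is rational, then by Riemann--Hurwitz $f_u$ has exactly one root of odd multiplicity. Since $f_u$ has at least two distinct roots, it has a root of even multiplicity. Over that root $X_u$ has a point with two branches, and in $\Y$ these branches are joined by a connected fiber of $\nu$. So $D$ lies on a cycle, possibly a loop, of the dual graph. This remains true when other rational components with one or two nodes are contracted. At every stage, then, $D$ carries two branches of nodes as well as the marked point, and it is not contracted.
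\end{proof}

\section{Calculations}

\begin{mainthm}
For $g\geq1$, $\displaystyle\int_{\Hgb^1}\kappa_1\psi^{2g-2}=\frac{(2g-1)^2}{2^{2g}(2g+1)!}$.
\end{mainthm}

\begin{proof}
Apply (A) to the family $\X$ over $U$. We obtain a map $q\colon B\to P$, of some degree $d$, and a moduli map $m\colon B\to\Hgb^1$. By Lemma~\ref{lem:degree}, $m$ is surjective of degree $dN$.

Over $q^{-1}(P^\circ)$, Lemma~\ref{lem:kappa} identifies the cotangent line bundle of the stable family with $q^*\Oh(1)$. The order of this identification along any prime divisor in the complement can be computed on a curve germ transverse to the divisor at a general point, and a finite base change only multiplies the order by a positive integer. By Lemma~\ref{lem:psi} the order is zero. Hence on all of $B$,
\[
m^*\psi=q^*h.
\]

By Lemma~\ref{lem:kappa} again, the divisor class $m^*\kappa_1-(2g-1)^2q^*h$ vanishes on $q^{-1}(U)$. It is therefore a combination of prime divisors lying over $P\setminus U$, and by \eqref{eq:codim} these push forward to zero. Hence
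\[
q_*m^*\kappa_1=d\,(2g-1)^2h.
\]

The projection formula now gives
\[
dN\int_{\Hgb^1}\kappa_1\psi^{2g-2}
=\int_Bm^*\kappa_1\cdot q^*h^{2g-2}
=d\,(2g-1)^2\int_Ph^{2g-1}
=d\,(2g-1)^2.
\]
Dividing by $dN$ proves the theorem.
\end{proof}

\section{Concluding Remarks}

The same proof applies to any divisor class $\alpha$ on $\Mb_{g,1}$: if $\alpha$ pulls back to $n\,h$ on $U$, then $\int_{\Hgb^1}\alpha\,\psi^{2g-2}=n/N$. For $\psi$ we have $n=1$. For $\lambda_1$, the basis $x^i\,dx/y$ with $0\leq i<g$ splits the Hodge bundle and gives $n=1+3+\dots+(2g-1)=g^2$. Mumford's relation $\kappa_1=12\lambda_1-\delta+\psi$ then gives $n=4g(2g+1)$ for the boundary class $\delta$, and $n=4(10g^2-13g+3)$ for $12\kappa_1-\delta$. These last two values agree with the boundary term and the Witten cycle term that are computed separately in \cite{bene}.

The argument is special to divisor classes, since only for them does \eqref{eq:codim} allow us to discard the unstable equations. For $\kappa_a$ with $a\geq2$ the polynomials with a triple root must be taken into account, and we refer to \cite{br} for those integrals.

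\begin{thebibliography}{99}

\bibitem{afs} J. Alper, M. Fedorchuk and D. I. Smyth, \emph{Singularities with $\mathbb{G}_m$-action and the log minimal model program for $\overline{M}_g$}, arXiv:1010.3751.

\bibitem{acg} E. Arbarello, M. Cornalba and P. A. Griffiths, \emph{Geometry of Algebraic Curves, Volume II}, Springer, 2011.

\bibitem{bene} A. J. Bene, \emph{Combinatorial classes, hyperelliptic loci, and Hodge integrals}, arXiv:math/0610603.

\bibitem{br} J. Bertin and M. Romagny, \emph{Champs de Hurwitz}, M\'em. Soc. Math. Fr. 125--126 (2011); arXiv:math/0701680.

\bibitem{chen} D. Chen, \emph{Tautological ring of strata of differentials}, arXiv:1708.00519.

\bibitem{ekz} A. Eskin, M. Kontsevich and A. Zorich, \emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. IH\'ES 120 (2014), 207--333.

\bibitem{fp} C. Faber and R. Pandharipande, \emph{Hodge integrals and Gromov--Witten theory}, Invent. Math. 139 (2000), 173--199.

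\bibitem{fed} M. Fedorchuk, \emph{Moduli spaces of hyperelliptic curves with A and D singularities}, arXiv:1007.4828.

\bibitem{fs} M. Fedorchuk and D. I. Smyth, \emph{Alternate compactifications of moduli spaces of curves}, arXiv:1012.0329.

\bibitem{hm} J. Harris and I. Morrison, \emph{Moduli of Curves}, Springer, 1998.

\bibitem{kap} M. M. Kapranov, \emph{Veronese curves and Grothendieck--Knudsen moduli space $\overline{M}_{0,n}$}, J. Algebraic Geom. 2 (1993), 239--262.

\end{thebibliography}

\end{document}
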